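\documentclass[11pt,letterpaper]{article}

\usepackage{jheppub}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dd}{{\rm d}}

\title{What replaces the consistency relation in an excited initial state?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{An excited initial state can enhance the squeezed bispectrum of single-field inflation by the ratio $k/q$ of hard to soft momenta, at leading order in slow-roll. We show that this is the first member of a family of soft theorems. The hard modes may be in a pure or mixed, Gaussian or non-Gaussian state, provided they are initially uncorrelated with the soft ones. At lowest order in the fluctuation amplitude, we determine the term of order $(k/q)^M$ in the correlator of $M$ soft and $N$ hard modes, for all $M$ and $N$. It is generated by the energy flux of the hard quanta, acting differently on the two branches of the closed time path. For Gaussian states with slowly varying spectra, all multi-soft limits of the power spectrum follow from a single closed formula. In this class the squeezed bispectrum and the power spectrum obey a quadratic identity from which the state drops out, and only the vacuum has neither an enhanced bispectrum nor an enhanced trispectrum.}

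\begin{document}

\maketitle

\newpage

What can a long wavelength mode do to short ones during inflation? In the Bunch--Davies vacuum it can do very little. It changes their coordinates, and this gives the consistency relation for the bispectrum \cite{Maldacena,CZ}, an infinite set of Ward identities \cite{HHK}, and their extensions to several soft legs \cite{JKS,MZ,Ullah}. These statements are useful because they apply to all correlators at once.

Excited states behave differently. Their bispectra are enhanced on flattened triangles \cite{Chen,HT}, and on squeezed triangles they grow as the ratio $k/q$ of the hard to the soft momentum \cite{AP,Ganc,Chialva}. Agarwal, Holman and Tolley \cite{essay}, drawing on their work with Lin \cite{AHTL}, showed that for general Gaussian states in the effective field theory of inflation this growth appears at leading order in slow-roll. They left open what becomes of the full set of Ward identities.

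Part of the answer is known. Berezhiani and Khoury \cite{BK} traced the failure of the identities to initial non-Gaussianity and to non-analytic behavior as $q\to0$, and other assumptions behind the identities were examined in \cite{HJW,TU}. Particular correlators have also been computed, including bispectra of general states \cite{BF}, trispectra of Bogoliubov states \cite{CHHSW,ANP}, and contact and four-point exchange wavefunction coefficients \cite{GPU}. But the enhancement arises while the long mode is still inside the horizon, where it is not a change of coordinates. To our knowledge there has been no identity for this regime that holds for general states and any number of legs.

Our aim is to derive one. The underlying picture is that {\it a long mode advances each short wave by a distance that depends on its position and direction}. The vacuum is insensitive to such a shift, while an excited quantum acquires a phase proportional to its momentum. The method is the eikonal approximation familiar from soft photons and gravitons \cite{BN,Weinberg} and from large scale structure \cite{BVV,BMSZ}, combined with the treatment of the long mode as a background in the in-in formalism \cite{GK}. The new results are the theorem in eq.~(\ref{eq:theorem}), the closed form (\ref{eq:R}) for all multi-soft limits of the power spectrum, and the consistency relation (\ref{eq:consistency}).

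\section{An effective field theory of short modes on a long wave}

We use the same dynamics as \cite{essay,AHTL}: the effective field theory of inflation \cite{Cheung} in the decoupling limit, at leading order in slow-roll, with one derivative per field. Let $\zeta=-H\pi$, and let $\tau$ be conformal time multiplied by the sound speed $c_s$. The action is
\be
S=\frac{1}{4A}\int\dd\tau\,\dd^3x\left\{\frac{\zeta'^2-(\partial\zeta)^2}{\tau^2}+\frac{\zeta'}{\tau}\left[\frac{2\kappa}{3}\zeta'^2-\sigma\left(\zeta'^2-(\partial\zeta)^2\right)\right]+\dots\right\},
\label{eq:action}
\ee
where, with $\tilde c_3$ defined as in \cite{SSZ},
\be
A=\frac{H^2}{4\epsilon c_sM_{\rm Pl}^2},\qquad \sigma=1-\frac1{c_s^2},\qquad \kappa=\left(\frac1{c_s^2}-1\right)\left(\tilde c_3-\frac32(1-c_s^2)\right).
\ee
We assume that $\sigma$ and $\kappa$ are not both zero; DBI inflation has $\kappa=0$. A term of degree $d\ge4$ is $\tau^{d-4}$ times a polynomial in $\zeta'$ and $\partial_i\zeta$, with arbitrary coefficients. The Legendre transform preserves this form, and the cubic Hamiltonian is minus the cubic Lagrangian. In the interaction picture,
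\be
\zeta_{\vec p}(\tau)=\sqrt{P_0(p)}\left[f_p(\tau)a_{\vec p}+f_p^*(\tau)a^\dagger_{-\vec p}\right],\qquad f_p=(1+ip\tau)e^{-ip\tau},\qquad P_0(p)=\frac{A}{p^3}.
\ee
A field with no time argument is evaluated at $\tau=0$. We write $\int_{\vec p}=\int\dd^3p/(2\pi)^3$. A prime on a correlator removes the factor $(2\pi)^3\delta^3(\sum\vec p\,)$, and $\langle\cdots\rangle_0$ is a free-field expectation value in the initial state.

The state is homogeneous, has zero mean, and is specified at a finite time $\tau_0<0$. Fix $\lambda>1$ and call a momentum {\it hard} if $k/\lambda\le p\le\lambda k$. We make two assumptions, in which the constants $c_r$ are independent of $k$.
\begin{enumerate}
\item The functions $n_p=\langle a^\dagger_{\vec p}a_{\vec p}\rangle_0'$ and $m_p=\langle a_{\vec p}a_{-\vec p}\rangle_0'$ depend only on $p=|\vec p\,|$ and are bounded by $c_2$.
\item For $r\geq3$, the primed connected function of $r$ creation or annihilation operators vanishes unless all $r$ momenta are hard, and its modulus is at most $c_rk^{3-3r/2}$.
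\end{enumerate}
No smoothness is required. Every isotropic Gaussian state with bounded occupation numbers qualifies, whether pure or mixed. The power of $k$ in the second assumption is just dimensional analysis, so the hard modes may have non-Gaussianities of order unity. A Poisson gas of spherical, hard, coherent wave packets with number density $k^3$ is an example. What we exclude is an initial correlation between soft and hard modes. Some such restriction is necessary, since otherwise a squeezed limit can be put in by hand \cite{BK}.

Let $b(\tau,\vec x)$ be a long wavelength solution of the free equation. We will find that it changes the speed of a short wave moving in the direction $\hat e$ by the fraction
\be
h(\tau,\vec x,\hat e)=\tau\left[(\sigma-\kappa)\,b'+\sigma\,\hat e\cdot\vec\partial b\right].
\label{eq:h}
\ee
A wave that arrives at $\vec x$ at the end of inflation has therefore gained the distance
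\be
T(\vec x,\hat e)=\int_{\tau_0}^0\dd\tau\;h(\tau,\vec x+\hat e\tau,\hat e).
\label{eq:T}
\ee
For $T=T_{\vec q}(\hat e)e^{i\vec q\cdot\vec x}$, the corresponding displacement is generated by
\be
Q[T]=\int_{\vec p}\,p\;T_{\vec q}(\hat p)\,a^\dagger_{\vec p+\vec q}\,a_{\vec p}\,,
\label{eq:Q}
\ee
and we extend $Q$ to sums of such terms by linearity. It is the energy flux of the quanta, resolved in position and direction and weighted by $T$.

Now choose soft momenta $\vec q_1,\dots,\vec q_M$ and set $X=\sum_ij_i\zeta_{\vec q_i}$, where the $j_i$ are formal sources. The two branches of the closed time path see the two backgrounds
\be
b^+(\tau,\vec x)=\langle X\,\zeta(\tau,\vec x)\rangle_0,\qquad b^-(\tau,\vec x)=\langle\zeta(\tau,\vec x)\,X\rangle_0 .
\label{eq:b}
\ee
Let $T^\pm$ be the distances (\ref{eq:T}) computed from $b^\pm$. Our main result is the following.

{\it Fix $\tau_0$ and $\vec q_1,\dots,\vec q_M$, with no non-empty subset of the $\vec q_i$ summing to zero, and let $\vec k_1,\dots,\vec k_N$ be hard, with $N\geq2$. Their connected correlator has no contribution below order $A^{M+N/2}$. At that order, as $k\to\infty$,}
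\begin{align}
&\big\langle\zeta_{\vec q_1}\cdots\zeta_{\vec q_M}\,\zeta_{\vec k_1}\cdots\zeta_{\vec k_N}\big\rangle_c'\nonumber\\
&\quad=\bigg[\prod_{i=1}^M\frac{\partial}{\partial j_i}\prod_{a=1}^N\frac{\partial}{\partial J_a}\,\ln\Big\langle e^{iQ[T^-]}\,e^{\sum_aJ_a\zeta_{\vec k_a}}\,e^{-iQ[T^+]}\Big\rangle_0\bigg]'_{j=J=0}+O\big(k^{M+2-3N}\big).
\label{eq:theorem}
\end{align}
{\it The first term is $O(k^{M+3-3N})$. The remainder is uniform in the hard momenta and in the state, for given $\lambda$ and $c_r$.}

A scale invariant correlator of $N$ hard modes goes as $k^{3-3N}$, so each soft leg brings one power of $k/q$. The leading term does not depend on the quartic and higher couplings. For a Gaussian state and $N=2$, the order in question is tree level. For $N>2$ it is present only if the hard modes are initially non-Gaussian.

The weights $T^\pm$ are elementary. With $\mu=\hat e\cdot\hat q$ and $L=q|\tau_0|$, the background $b=f_q(\tau)e^{i\vec q\cdot\vec x}$ gives $T=e^{i\vec q\cdot\vec x}F(\mu)/q$, where
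\be
F(\mu)=\int_{-L}^0\dd s\;e^{-i(1-\mu)s}\left[\big(\sigma(1-\mu)-\kappa\big)s^2+i\sigma\mu s\right].
\label{eq:F}
\ee
Define $w_p=n_p+m_p$ and $\nu_p=1+2w_p$. The free power spectrum is then $P(p)=P_0(p)\,\re\nu_p$. For $X=\zeta_{\vec q}$, eq.~(\ref{eq:b}) gives $b^\pm=\frac12P_0(q)e^{-i\vec q\cdot\vec x}\,[(\nu_q\mp1)f_q+(\nu_q^*\pm1)f_q^*]$, and hence
\be
T^\pm=\frac{P_0(q)}{q}\,e^{-i\vec q\cdot\vec x}\,\Phi^\pm(\mu),\qquad \Phi^\pm(\mu)=\frac{\nu_q\mp1}{2}F(-\mu)+\frac{\nu_q^*\pm1}{2}F(\mu)^* .
\label{eq:Phi}
\ee
Note that $\Phi^-(\mu)=\Phi^+(-\mu)^*$.

\section{Deriving the soft theorem}

We expand the in-in correlator in diagrams. Besides interaction vertices and two-point contractions, these contain the higher connected functions of the initial state, which we call blobs.

{\it Powers of $A$.} An interaction vertex of degree $d_v$ is proportional to $A^{d_v/2-1}$ and each external field to $A^{1/2}$. A diagram is thus of order $A^{(M+N+d)/2}$, where $d=\sum_v(d_v-2)$. Cut the diagram at every blob and every hard external point. Suppose a resulting component has $M_\gamma$ soft external legs, $D_\gamma$ cut ends and $\ell_\gamma$ loops. Euler's formula shows that its vertices contribute $M_\gamma+D_\gamma-2+2\ell_\gamma$ to $d$, so that
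\be
d=M+\sum_\gamma\left(D_\gamma-2+2\ell_\gamma\right).
\ee
Connectedness requires $D_\gamma\geq1$. If $D_\gamma=1$, the momentum at the cut end is a sum of soft momenta. For large $k$ it cannot match a hard external leg, and by the second assumption it cannot enter a blob. Hence $D_\gamma\ge2$ and $d\ge M$, which is the first claim.

Equality holds only if every component is a tree with exactly two cut ends. Such a tree is a path carrying a hard momentum, with soft subtrees attached to it. In particular, it has no vertex with three hard legs and no closed loop, so renormalization and operator ordering do not enter at this order.

{\it Powers of $k$.} The derivatives of a mode function are
\be
\sqrt{P_0}\,f_p'=\sqrt{Ap}\;\tau\,e^{-ip\tau},\qquad \sqrt{P_0}\;i\vec p\,f_p=-\sqrt{Ap}\;\hat p\,(\tau-i/p)\,e^{-ip\tau}.
\label{eq:derivs}
\ee
A vertex on a hard path has two hard legs and is therefore $O(k)$. A vertex off the path is $O(1)$, since its momenta are fixed non-zero sums of the $\vec q_i$. Both bounds are uniform on $[\tau_0,0]$, because the factor $1/\tau$ in the cubic vertex always multiplies a time derivative, which is proportional to $\tau$. The contractions of $a$ and $a^\dagger$ are bounded by $1+c_2$.

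Let there be $I$ hard paths and $B$ blobs with $D$ legs in total, so that $2I=N+D$. There are $I-N-B+1$ independent momentum integrals. Each can be taken over the momentum of a blob leg, and so covers a volume $O(k^3)$. These integrals, the blobs and the hard external fields together give
\be
k^{3(I-N-B+1)}\;k^{3B-3D/2}\;k^{-3N/2}=k^{3-3N}.
\ee
A diagram with $V$ vertices on its hard paths is therefore $O(k^{V+3-3N})$.

Each of these $V$ vertices leads to at least one soft external leg, so $V\le M$. Equality requires that every vertex be cubic and be joined directly to a soft external point. All other diagrams belong to the remainder in eq.~(\ref{eq:theorem}).

{\it The eikonal vertex.} In the diagrams with $V=M$, the contraction with the soft external point replaces one field at each vertex by $b^+$ on the forward branch, or by $b^-$ on the backward branch. These are precisely the connected diagrams of
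\be
\Big\langle\,\overline{\cal T}e^{\,i\int\dd\tau H[b^-]}\;e^{\sum_aJ_a\zeta_{\vec k_a}}\;{\cal T}e^{-i\int\dd\tau H[b^+]}\Big\rangle_0 ,
\label{eq:background}
\ee
where ${\cal T}$ and $\overline{\cal T}$ denote time and anti-time ordering, and
\be
H[b]=-\frac1{4A\tau}\int\dd^3x\left[(2\kappa-3\sigma)\,b'\zeta'^2+\sigma\,b'(\partial\zeta)^2+2\sigma\,\zeta'\,\vec\partial b\cdot\vec\partial\zeta\right].
\ee
Take $b=b_{\vec q}(\tau)e^{i\vec q\cdot\vec x}$, for which $b_{\vec q}'/\tau$ is smooth. The terms $aa$ and $a^\dagger a^\dagger$ in $H[b]$ carry a phase $e^{\mp i(p+p')\tau}$ with $p$ and $p'$ of order $k$. With all other times held fixed, $\tau$ ranges over an interval, and the rest of the integrand is a polynomial times $e^{\pm iq\tau}$. One integration by parts then gains a factor $1/k$, so any diagram containing such a term belongs to the remainder.

By eq.~(\ref{eq:derivs}), the coefficient of $a^\dagger_{\vec p\,'}a_{\vec p}$ in $H[b]$, with $\vec p\,'=\vec p+\vec q$, is
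\begin{align}
-\frac{\sqrt{pp'}}{2\tau}\,e^{i(p'-p)\tau}\Big\{&\Big[(2\kappa-3\sigma)\tau^2+\sigma\,\hat p\cdot\hat p'\Big(\tau-\frac ip\Big)\Big(\tau+\frac i{p'}\Big)\Big]b_{\vec q}'\nonumber\\
&-i\sigma\tau\,\vec q\cdot\Big[\hat p\Big(\tau-\frac ip\Big)+\hat p'\Big(\tau+\frac i{p'}\Big)\Big]b_{\vec q}\Big\}.
\end{align}
Since $p'-p=\vec q\cdot\hat p+O(1/k)$ and $\hat p'=\hat p+O(1/k)$, this equals
\be
p\,e^{i\vec q\cdot\hat p\,\tau}\,\tau\left[(\sigma-\kappa)b_{\vec q}'+i\sigma\,\vec q\cdot\hat p\;b_{\vec q}\right]+O(1),
\label{eq:eikonal}
\ee
uniformly in $\tau$ and $\hat p$. The first term is $p$ times the function $h$ of eq.~(\ref{eq:h}), evaluated along the ray, and its time integral gives $Q[T]$. The $O(1)$ term again contributes only to the remainder.

{\it Removing the time ordering.} It remains to show that the ordered exponentials of the vertex (\ref{eq:eikonal}) can be replaced by ordinary ones. The Magnus expansion \cite{Magnus} writes each of them as the exponential of $\mp iQ[T^\pm]$ plus time integrals of nested commutators. For two bilinears,
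\be
\left[\int_{\vec p}g_1(\vec p)\,a^\dagger_{\vec p+\vec q_1}a_{\vec p}\,,\int_{\vec p}g_2(\vec p)\,a^\dagger_{\vec p+\vec q_2}a_{\vec p}\right]=\int_{\vec p}\big[g_1(\vec p+\vec q_2)g_2(\vec p)-g_2(\vec p+\vec q_1)g_1(\vec p)\big]\,a^\dagger_{\vec p+\vec q_1+\vec q_2}a_{\vec p}\,.
\ee
On a hard path, the $l$-th momentum derivative of the kernel (\ref{eq:eikonal}) is $O(k^{1-l})$. If $g_1$ and $g_2$ have this property, so does the kernel on the right, because the product $g_1g_2$ cancels. Every nested commutator is therefore a single bilinear vertex of size $O(k)$ that carries at least two soft legs. A diagram containing one has $V<M$ and belongs to the remainder. Dropping these diagrams from eq.~(\ref{eq:background}) gives eq.~(\ref{eq:theorem}), and completes the proof.

The result has a simple interpretation. For one soft leg and a product ${\cal O}$ of hard fields, its leading term is
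\be
\langle\zeta_{\vec q}\,{\cal O}\rangle\simeq\frac i2\big\langle\big[Q[T^++T^-],{\cal O}\big]\big\rangle_0-\frac i2\big\langle\big\{Q[T^+-T^-],{\cal O}\big\}\big\rangle_0 .
\label{eq:ward}
\ee
The commutator has the form of a Ward identity: the long mode acts on the short ones by a transformation. As we have just seen, the generators commute at leading order in $k$, and they shift each ray along itself, much as supertranslations do in gravitational memory \cite{SZ}. The anticommutator involves $b^+-b^-$, which is a field commutator and does not depend on the state. It describes the emission of the long mode by fluctuations of the hard energy flux. Both terms vanish in the Bunch--Davies vacuum, which every $Q$ annihilates.

\section{Testing the initial state with squeezed limits}

Let us now specialize to two hard legs, and take $k=k_1$. For $M=1$, Wick's theorem and the contractions $\langle\zeta_{\vec p}\,a^\dagger_{\vec p}\rangle_0'=\sqrt{P_0}\,(1+w_p^*)$ and $\langle\zeta_{\vec p}\,a_{-\vec p}\rangle_0'=\sqrt{P_0}\,w_p$ give the leading squeezed bispectrum,
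\begin{align}
B\simeq{}&\frac{2k}{q}P_0(k)P_0(q)\,\im\Big[\Phi^+(\mu)(1+w_{k_1}^*)w_{k_2}+\Phi^+(-\mu)(1+w_{k_2}^*)w_{k_1}\Big]\nonumber\\
&-\frac{iP_0(q)}{q}\int_{\vec p}p\,\big[F(\hat p\cdot\hat q)^*-F(-\hat p\cdot\hat q)\big]\,\big\langle a^\dagger_{\vec p-\vec q}\,a_{\vec p}\,\zeta_{\vec k_1}\zeta_{\vec k_2}\big\rangle_{0,c}' ,
\label{eq:B}
\end{align}
where $\mu=\hat k_1\cdot\hat q$. The second line is absent for Gaussian states. This formula holds however rapidly $w_p$ oscillates.

From here on we assume that the spectra are {\it slowly varying}, meaning that $\dd n_p/\dd p$ and $\dd m_p/\dd p$ are $O(1/k)$ for hard $p$. This includes the nearly scale invariant states, and excludes those whose power spectra oscillate rapidly with $k$.

For a Gaussian state we can then treat all $M$ at once. There is a single hard path, and every momentum on it equals $\pm\vec k_1$ up to a soft shift. Neglecting these shifts changes each factor by a relative amount $O(1/k)$, or $n_p$ and $m_p$ by $O(1/k)$. The diagrams become those of two oscillators, $a_1=a_{\vec k_1}$ and $a_2=a_{-\vec k_1}$, with $Q[T^\pm]$ replaced by $\theta_1^\pm a_1^\dagger a_1+\theta_2^\pm a_2^\dagger a_2$. Here
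\be
\theta_1^\pm=\sum_ij_i\frac{k}{q_i}P_0(q_i)\,\Phi_i^\pm(\mu_i),\qquad \theta_2^\pm=\sum_ij_i\frac{k}{q_i}P_0(q_i)\,\Phi_i^\pm(-\mu_i),
\ee
with $\mu_i=\hat k_1\cdot\hat q_i$, and $\Phi_i^\pm$ is eq.~(\ref{eq:Phi}) evaluated at $q_i$. Write $n=n_k$ and $m=m_k$, and define
\be
z_a=e^{-i(\theta_a^+-\theta_a^-)},\qquad y_a=1-z_a,\qquad \Theta^\pm=\theta_1^\pm+\theta_2^\pm,\qquad \Delta=n^2-|m|^2 .
\ee

What is left is a standard counting problem, of the kind solved in \cite{LLL}. Since $z^{a^\dagger a}={:}e^{-(1-z)a^\dagger a}{:}$, the two exponentials in eq.~(\ref{eq:theorem}) combine into a normal-ordered Gaussian weight. Let $\Sigma$ be the normal-ordered covariance of $(a_1,a_2^\dagger)$, and let $Y={\rm diag}(y_1,y_2)$. By Wick's theorem, the weight has expectation value $1/{\cal D}$ with ${\cal D}=\det(1+Y\Sigma)$, and it changes the covariance according to
\be
\Sigma=\begin{pmatrix}n&m\\m^*&n\end{pmatrix}\quad\longrightarrow\quad\Sigma(1+Y\Sigma)^{-1}=\frac1{\cal D}\begin{pmatrix}n+\Delta y_2&m\\m^*&n+\Delta y_1\end{pmatrix}.
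\ee
The hard operator is $P_0(k)\,(1+a_1^\dagger a_1+a_2^\dagger a_2+a_1a_2+a_1^\dagger a_2^\dagger)$. Bringing the weight into normal order multiplies its last four terms by $z_1$, $z_2$, $e^{-i\Theta^+}$ and $e^{i\Theta^-}$, respectively. Adding the five terms, we find
\be
\big\langle\zeta_{\vec q_1}\cdots\zeta_{\vec q_M}\zeta_{\vec k_1}\zeta_{\vec k_2}\big\rangle_c'=P_0(k)\left[\frac{\partial^MR}{\partial j_1\cdots\partial j_M}\bigg|_{j=0}+O(k^{M-1})\right],
\ee
where
\be
R=\frac{1+2n+\Delta(1-z_1z_2)+m\,e^{-i\Theta^+}+m^*e^{i\Theta^-}}{1+n(y_1+y_2)+\Delta\,y_1y_2}\,.
\label{eq:R}
\ee
This one function gives every tree-level multi-soft limit of the power spectrum, for pure and mixed states alike.

The power $k^M$ is attained for every $M$. To see this, keep the terms of highest degree in the $\nu_{q_i}$, which dominate when the soft modes are strongly excited. For these terms $\Phi^+=\Phi^-$, so that $R=1+2n+2\,\re(me^{-i\Theta})$, and the correlator is
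\be
2P_0(k)\,\re\big[(-i)^Mm\big]\prod_{i=1}^M\frac k{q_i}P_0(q_i)\,\re\big[\nu_{q_i}G_i(\mu_i)\big],\qquad G(\mu)\equiv F(\mu)+F(-\mu).
\label{eq:ladder}
\ee
This part is the same for non-Gaussian hard states, because with $T^+=T^-$ the hard fields are transformed linearly and only their two-point function enters. The growth with $k/q$ is thus the Taylor expansion of a rotation of the phase of $m$.

We will need one property of $G$. An integration by parts in eq.~(\ref{eq:F}) gives
\be
G(\mu)=2\sigma L(1-iL)e^{iL}\cos\mu L-2\int_{-L}^0\dd s\;e^{-is}\left[\kappa s^2+\sigma(1+is)\right]\cos\mu s .
\label{eq:G}
\ee
{\it For every $L>0$, the functions $\re G$ and $\im G$ are linearly independent on $[-1,1]$.} Indeed, suppose that $\re(e^{i\varphi}G)$ vanishes there. It then vanishes for all real $\mu$, by analyticity. Uniqueness of the cosine transform implies that $\re\big(e^{i\varphi-is}[\kappa s^2+\sigma(1+is)]\big)=0$ for $-L<s<0$, and this forces $\sigma=\kappa=0$.

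We now return to the bispectrum of a Gaussian state. Set $w_{k_1}=w_{k_2}=w_k$ in eq.~(\ref{eq:B}), and use
\be
\Phi^+(\mu)+\Phi^+(-\mu)=\re(\nu_qG)-i\,\im G,\qquad (1+w_k^*)w_k=\tfrac14\big(|\nu_k|^2-1\big)+\tfrac i2\,\im\nu_k .
\ee
The result, which also follows from the first derivative of $R$, is
\be
\frac{B}{P(k)P(q)}\simeq\frac kq\Big[\alpha_k\,\re G(\mu)-\beta(k,q)\,\im G(\mu)\Big],
\label{eq:shape}
\ee
with
\be
\alpha_k=\frac{\im\nu_k}{\re\nu_k},\qquad \beta(k,q)=\alpha_k\alpha_q+\frac{|\nu_k|^2-1}{2\,\re\nu_k\,\re\nu_q}\,.
\label{eq:ab}
\ee
If the oscillating terms from the initial time are dropped, then for $|\mu|<1$ the function $G$ is imaginary, with
\be
\im G=\frac{4\kappa(1+3\mu^2)}{(1-\mu^2)^3}-\frac{4\sigma}{(1-\mu^2)^2}\,.
\ee
This is the unsuppressed $k/q$ enhancement of \cite{essay,AHTL}. In the opposite limit $L\ll1$ we have $G\simeq\frac23(\sigma-\kappa-\sigma\mu^2)L^3$. The enhanced term then falls as $q^2$, as one expects for a long mode that is always outside the horizon \cite{FGP}.

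Given the two cubic couplings and $\tau_0$, the angular dependence in eq.~(\ref{eq:shape}) determines $\alpha_k$ and $\beta(k,q)$ separately, by the linear independence just shown. The power spectrum determines ${\cal P}_k\equiv k^3P(k)=A\,\re\nu_k$. Substituting into eq.~(\ref{eq:ab}) eliminates the state:
\be
{\cal P}_k^2\,(1+\alpha_k^2)+2\,{\cal P}_k{\cal P}_q\,\big[\alpha_k\alpha_q-\beta(k,q)\big]=A^2 .
\label{eq:consistency}
\ee
The number $\alpha_q$ can be read off from a still more squeezed triangle, or eliminated between two values of $k$.

This is the consistency relation that survives. {\it For every slowly varying Gaussian state, the left side of eq.~(\ref{eq:consistency}) is independent of $k$ and $q$, and equals the square of the vacuum amplitude.} A function of two variables, $\beta(k,q)$, is thereby fixed by two functions of one variable and a constant. For a scale invariant state the relation measures $A=H^2/(4\epsilon c_sM_{\rm Pl}^2)$, which the power spectrum alone cannot do. It also requires $\beta<(1+3\alpha^2)/2$.

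When $\kappa\neq0$, the relation extends to non-Gaussian hard states in the limit of large $L$, taken after that of large $k$. For $L\geq2$, a direct bound and an integration by parts in eq.~(\ref{eq:F}) give
\be
|F(\mu)|\le{\rm const}\times L^2\min\left\{L,\frac1{1-\mu}\right\},\qquad\text{so that}\qquad \int_{-1}^1\dd\mu\,|F|=O(L^2\ln L).
\ee
By our second assumption, the second line of eq.~(\ref{eq:B}) is then $O(L^2\ln L)$ in units of $(k/q)P_0(k)P_0(q)$. On nearly collinear triangles, with $1-\mu=u/L$ and $u$ fixed, we have instead
\be
G=-\kappa L^3\int_0^1\dd t\;t^2e^{iut}+O(L^2).
\ee
The real and imaginary parts of this integral are linearly independent functions of $u$. The coefficients $\alpha$ and $\beta$ extracted from these triangles therefore obey eqs.~(\ref{eq:ab}) and (\ref{eq:consistency}) up to $O(\ln L/L)$, whatever the connected functions of the hard modes may be.

Finally, we can ask whether an excited Gaussian state can escape the enhancement altogether. By linear independence, eq.~(\ref{eq:shape}) vanishes for all $\mu$ only if $\alpha_k=\beta=0$, that is, if $\nu_k=1$. This does not imply the vacuum. Mixed states with $m=-n$ are allowed for every $n>0$, since positivity only requires $|m|^2\le n(n+1)$. For them $\Delta=0$, and eq.~(\ref{eq:R}) becomes
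\be
R=1-\frac n{\cal D}\big(e^{-i\theta_1^+}-e^{i\theta_2^-}\big)\big(e^{-i\theta_2^+}-e^{i\theta_1^-}\big).
\ee
With $\phi_i=\re\Phi_i^+$, the double-soft trispectrum is
\be
4n\,P_0(k)P_0(q_1)P_0(q_2)\,\frac{k^2}{q_1q_2}\,\big[\phi_1(\mu_1)\phi_2(-\mu_2)+\phi_1(-\mu_1)\phi_2(\mu_2)\big].
\ee
Summing the bracket over the signs of $\mu_1$ and $\mu_2$ gives $2\,\re[\nu_{q_1}G_1(\mu_1)]\,\re[\nu_{q_2}G_2(\mu_2)]$, which is not identically zero. Hence, {\it among slowly varying Gaussian states, the leading terms for $M=1$ and $M=2$ both vanish at all angles if and only if $n_k=m_k=0$}.

\section{Conclusions}

The enhanced squeezed bispectrum of \cite{essay} is the simplest case of a general rule. A long mode that is inside the horizon acts on short modes through their energy flux. This fixes the leading power of $k/q$ for any number of soft and hard legs, in terms of two cubic couplings, the initial time, and correlators of the initial state. It answers the question of what replaces the Ward identities in the regime where the enhancement occurs, and it leads to a relation among observables, eq.~(\ref{eq:consistency}), that holds across a broad class of states.

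The theorem has definite limits. It concerns the lowest order in $A$ and the leading power of $k$ at fixed $q_i|\tau_0|$, in the decoupling limit. We have not resummed higher orders in $A$, which can come with powers of $k|\tau_0|$. These include the interactions among hard modes responsible for effects like the additional enhancement found in \cite{ANP}. Nor do our results relax the backreaction bounds \cite{FGP,ALP,BF}, which still restrict how large $n_k$ and $m_k$ can be.

Within these limits, a squeezed signal would be a testable statement about the initial state. If it came from a slowly varying Gaussian state, it would have to be a combination of the two angular shapes in eq.~(\ref{eq:shape}), with coefficients that obey eq.~(\ref{eq:consistency}). A signal that failed this test would exclude all such states of the theory (\ref{eq:action}) at once.

\begin{thebibliography}{99}

\bibitem{Maldacena} J.~Maldacena, {\it Non-Gaussian features of primordial fluctuations in single field inflationary models}, astro-ph/0210603.
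\bibitem{CZ} P.~Creminelli and M.~Zaldarriaga, {\it Single field consistency relation for the 3-point function}, astro-ph/0407059.
\bibitem{HHK} K.~Hinterbichler, L.~Hui and J.~Khoury, {\it An infinite set of Ward identities for adiabatic modes in cosmology}, arXiv:1304.5527.
\bibitem{JKS} A.~Joyce, J.~Khoury and M.~Simonovi\'c, {\it Multiple soft limits of cosmological correlation functions}, arXiv:1409.6318.
\bibitem{MZ} M.~Mirbabayi and M.~Zaldarriaga, {\it Double soft limits of cosmological correlations}, arXiv:1409.6317.
\bibitem{Ullah} F.~Ullah, {\it Multi-soft theorems for cosmological correlators: Background wave method for scalars \& gravitons}, arXiv:2604.09765.
\bibitem{Chen} X.~Chen, M.-x.~Huang, S.~Kachru and G.~Shiu, {\it Observational signatures and non-Gaussianities of general single field inflation}, hep-th/0605045.
\bibitem{HT} R.~Holman and A.~J.~Tolley, {\it Enhanced non-Gaussianity from excited initial states}, arXiv:0710.1302.
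\bibitem{AP} I.~Agullo and L.~Parker, {\it Non-Gaussianities and the stimulated creation of quanta in the inflationary universe}, Phys.\ Rev.\ D {\bf 83} (2011) 063526.
\bibitem{Ganc} J.~Ganc, {\it Calculating the local-type $f_{\rm NL}$ for slow-roll inflation with a non-vacuum initial state}, arXiv:1104.0244.
\bibitem{Chialva} D.~Chialva, {\it Signatures of very high energy physics in the squeezed limit of the bispectrum}, arXiv:1108.4203.
\bibitem{essay} N.~Agarwal, R.~Holman and A.~J.~Tolley, {\it What is the shape of the initial state?}, arXiv:1305.3615.
\bibitem{AHTL} N.~Agarwal, R.~Holman, A.~J.~Tolley and J.~Lin, {\it Effective field theory and non-Gaussianity from general inflationary states}, arXiv:1212.1172.
\bibitem{BK} L.~Berezhiani and J.~Khoury, {\it On the initial state and consistency relations}, arXiv:1406.2689.
\bibitem{HJW} L.~Hui, A.~Joyce and S.~S.~C.~Wong, {\it Inflationary soft theorems revisited: A generalized consistency relation}, arXiv:1811.05951.
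\bibitem{TU} T.~Tanaka and Y.~Urakawa, {\it Locality in effective field theory for inflationary soft modes}, arXiv:2605.19331.
\bibitem{BF} S.~Bahrami and \'E.~\'E.~Flanagan, {\it Primordial non-Gaussianities in single field inflationary models with non-trivial initial states}, arXiv:1310.4482.
\bibitem{CHHSW} X.~Chen, B.~Hu, M.-x.~Huang, G.~Shiu and Y.~Wang, {\it Large primordial trispectra in general single field inflation}, arXiv:0905.3494.
\bibitem{ANP} I.~Agullo, J.~Navarro-Salas and L.~Parker, {\it Enhanced local-type inflationary trispectrum from a non-vacuum initial state}, arXiv:1112.1581.
\bibitem{GPU} D.~Ghosh, E.~Pajer and F.~Ullah, {\it Cosmological cutting rules for Bogoliubov initial states}, arXiv:2407.06258.
\bibitem{BN} F.~Bloch and A.~Nordsieck, {\it Note on the radiation field of the electron}, Phys.\ Rev.\ {\bf 52} (1937) 54.
\bibitem{Weinberg} S.~Weinberg, {\it Infrared photons and gravitons}, Phys.\ Rev.\ {\bf 140} (1965) B516.
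\bibitem{BVV} F.~Bernardeau, N.~Van de Rijt and F.~Vernizzi, {\it Resummed propagators in multi-component cosmic fluids with the eikonal approximation}, arXiv:1109.3400.
\bibitem{BMSZ} T.~Baldauf, M.~Mirbabayi, M.~Simonovi\'c and M.~Zaldarriaga, {\it Equivalence principle and the baryon acoustic peak}, arXiv:1504.04366.
\bibitem{GK} J.~Ganc and E.~Komatsu, {\it A new method for calculating the primordial bispectrum in the squeezed limit}, arXiv:1006.5457.
\bibitem{Cheung} C.~Cheung, P.~Creminelli, A.~L.~Fitzpatrick, J.~Kaplan and L.~Senatore, {\it The effective field theory of inflation}, arXiv:0709.0293.
\bibitem{SSZ} L.~Senatore, K.~M.~Smith and M.~Zaldarriaga, {\it Non-Gaussianities in single field inflation and their optimal limits from the WMAP 5-year data}, arXiv:0905.3746.
\bibitem{Magnus} W.~Magnus, {\it On the exponential solution of differential equations for a linear operator}, Commun.\ Pure Appl.\ Math.\ {\bf 7} (1954) 649.
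\bibitem{SZ} A.~Strominger and A.~Zhiboedov, {\it Gravitational memory, BMS supertranslations and soft theorems}, arXiv:1411.5745.
\bibitem{LLL} L.~S.~Levitov, H.~Lee and G.~B.~Lesovik, {\it Electron counting statistics and coherent states of electric current}, J.\ Math.\ Phys.\ {\bf 37} (1996) 4845.
\bibitem{FGP} R.~Flauger, D.~Green and R.~A.~Porto, {\it On squeezed limits in single-field inflation. Part I}, arXiv:1303.1430.
\bibitem{ALP} A.~Aravind, D.~Lorshbough and S.~Paban, {\it Non-Gaussianity from excited initial inflationary states}, arXiv:1303.1440.

\end{thebibliography}

\end{document}
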